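\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Generating operators and sporadic operators]
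{Generating operators for reductive pairs and residues of sporadic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct generating operators for the differential symmetry breaking operators of an arbitrary pair of real reductive groups. Their Mellin transforms are meromorphic families of non-local symmetry breaking operators. These families have the differential operators as residues and are determined by them. If the subgroup has a non-compact orbit on the flag variety, then every differential symmetry breaking operator into a minimal principal series, sporadic or not, becomes a residue after a twist by a finite-dimensional representation. No twist is needed when the generalized Verma module is irreducible.
\end{abstract}

\medskip
\noindent
\textit{2020 MSC}: Primary 22E45, 22E46; Secondary 17B10, 32A27, 43A85.

\section{Introduction}

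Ramanujan's master theorem continues a sequence $\{a_\ell\}$ to a function of a complex variable in two steps. One forms the generating function $\sum a_\ell(-t)^\ell$, and then takes its Mellin transform, whose residues give back the $a_\ell$. This article is about an analogue in which the $a_\ell$ are covariant differential operators.

Let $G\supset G'$ be real reductive groups with parabolic subgroups $P\supset P'$. A \emph{symmetry breaking operator} (SBO) is a continuous $G'$-homomorphism
\[
 C^\infty(G/P,\mathcal V_\lambda)\to C^\infty(G'/P',\mathcal W_\nu)
\]
between sections of homogeneous vector bundles, where $\lambda$ and $\nu$ are complex weights. Differential SBOs exist only when $\nu-\lambda$ lies in a countable set. They include

\par\indent$\bullet$\enspace the Rankin--Cohen brackets and their analogues in higher rank \cite{PZ},
\par\indent$\bullet$\enspace Juhl's operators in conformal geometry \cite{Ju},
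\par\indent$\bullet$\enspace their vector-valued versions \cite{KKP}.

\noindent
Non-local SBOs, in contrast, typically come in meromorphic families in which $\nu-\lambda$ varies continuously.

Residue formulas linking the two kinds have been found one pair of groups at a time: for conformally invariant trilinear forms \cite{BC}, for $(O(n+1,1),O(n,1))$ \cite{KS15,K17}, and for minimal parabolic subgroups of $(GL(n+1,\R),GL(n,\R))$ \cite{DL}. There are also \emph{sporadic} differential SBOs, which are not residues of any family between the given bundles \cite{KS18,PV}.

Kobayashi and Pevzner \cite{KP} proposed to start from the differential operators instead. They showed that the Rankin--Cohen brackets of weights $(1,1)$ have a \emph{generating operator} given by a contour integral with kernel
\begin{equation}\label{eqn:KP}
 \frac1{(\zeta_1-z)(\zeta_2-z)+t(\zeta_1-\zeta_2)}.
\end{equation}
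Kobayashi \cite{K23} derived non-local SBOs for $SL(2,\R)$ from its Mellin transform, and left groups of higher rank for future work. Two general questions underlie these papers. Can a meromorphic family always be built from the differential operators? Which differential operators are residues?

\vskip 1pc

We treat both questions for arbitrary $G\supset G'$ and $P\supset P'$. The pair need not be symmetric, and its multiplicities need not be finite. The answers involve a vector space $\fb$, spanned by the weights of the relative invariants of $P'$ on the nilradical of $P$. If $P'$ is minimal, then $\fb\ne0$ as soon as $G'$ has a non-compact orbit on $G/P$.

\par\indent$\bullet$\enspace
The differential SBOs have generating operators with rational kernels generalizing \eqref{eqn:KP} (Theorem \ref{thm:T}).

\par\indent$\bullet$\enspace
The Mellin transform of a generating operator is a meromorphic family of SBOs in which $\nu-\lambda$ runs over a coset of $\fb$. Its residues are the differential SBOs, and a convergent Newton series reconstructs it from them (Theorem \ref{thm:Mellin}).

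\par\indent$\bullet$\enspace
If $\fb\neq0$, then \emph{every differential SBO, at every parameter, is a residue after a finite-dimensional twist}. The twist is unnecessary when the generalized Verma module is irreducible (Theorem \ref{thm:main}).

\par\indent$\bullet$\enspace
For generic $\lambda$, no family through a non-zero differential SBO can leave the coset of $\fb$. So the condition $\fb\ne0$ is also necessary (Theorem \ref{thm:converse}).

Thus, when $\fb\ne0$, sporadic operators occur only at points of reducibility, and they cease to be sporadic once reducible vector bundles are admitted. We do not determine which operators at those points are sporadic before the twist, and we do not claim that all non-local SBOs arise from our construction.

Several ideas in the proofs come from earlier work. Meromorphic families of SBOs were obtained from complex powers of relative invariants in \cite{MOO,GSS}, and for all strongly spherical pairs by Frahm \cite{Fr}. Conjugation by Knapp--Stein operators is the basis of the source operator method \cite{BC,BCK}. Theorem \ref{thm:cov}\,(1) is a form of the generic branching law for Verma modules \cite{K12}, and related descriptions in the holomorphic setting are in \cite{HJ,Na}. The twist is an instance of the translation principle, as used in \cite{ER}.

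\vskip 1pc

Section \ref{sec:cov} describes differential SBOs by polynomial covariants. Section \ref{sec:T} introduces the generating operator, and Section \ref{sec:Mellin} studies its Mellin transform. Sporadic operators are the subject of Section \ref{sec:sporadic}. Section \ref{sec:ex} contains examples. The classical results that we quote are stated in the Appendix.

\vskip 1pc

Notation.\enspace
$\N=\{0,1,2,\dots\}$. For $s\in\C^r$ we put $|s|=s_1+\dots+s_r$ and $q^s=q_1^{s_1}\cdots q_r^{s_r}$. The dual of $V$ is $V^\vee$. Boldface letters denote algebraic groups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential operators and polynomial covariants}
\label{sec:cov}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mathbf G'\subset\mathbf G$ be connected reductive algebraic groups over $\R$, and let $G'\subset G$ be open subgroups of their groups of real points. Fix a parabolic subgroup $P=LN$ of $G$ with $L=MA$, and its opposite $\bar P=L\bar N$. Fix also a parabolic subgroup $P'=M'A'N'$ of $G'$ contained in $P$.

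We regard $\lambda\in\fa_\C^*$ as a character $p\mapsto p^\lambda$ of $P$ trivial on $MN$, and put $p^{2\rho}=|\det\operatorname{Ad}(p)|_{\fn}|$. The same convention applies to $P'$. The restriction of $\lambda$ to $P'$ is again written $\lambda$.

Let $(\sigma,V)$ be an irreducible finite-dimensional representation of $M$, extended trivially to $AN$. Let $(\tau,W)$ be \emph{any} finite-dimensional representation of $P'$; the group $N'$ may act non-trivially. We set
\begin{align*}
 I(\lambda)&:=\{f\in C^\infty(G,V): f(gp)=p^{-\lambda}\sigma(p)^{-1}f(g),\ p\in P\},\\
 J(W,\nu)&:=\{f\in C^\infty(G',W): f(gp)=p^{-\nu}\tau(p)^{-1}f(g),\ p\in P'\},
\end{align*}
and write $\pi$ for the action by left translation.

Evaluation at the identity identifies an SBO $I(\lambda)\to J(W,\nu)$ with a continuous $P'$-homomorphism $I(\lambda)\to W\otimes\C_\nu$. We use the same letter for both. The SBO is a differential operator exactly when this map is supported at $eP$. The linear forms on $I(\lambda)$ supported at $eP$ make up the generalized Verma module
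\[
 \cM(\lambda):=U(\fg)\otimes_{U(\fp)}(V\otimes\C_\lambda)^\vee\simeq U(\bar\fn)\otimes V^\vee .
\]
Hence the space of differential SBOs is, as in \cite{KP16},
\begin{equation}\label{eqn:dual}
 \Diff(\lambda,W,\nu)\simeq(\cM(\lambda)\otimes W\otimes\C_\nu)^{P'} .
\end{equation}
The principal symbol of a non-zero element is a $P'$-invariant vector in $S(\fg/\fp)\otimes V^\vee\otimes W\otimes\C_{\nu-\lambda}$. So \eqref{eqn:dual} vanishes unless $\nu-\lambda$ lies in a countable set that is independent of $\lambda$.

We also need the representation induced from $\bar P$,
\[
 \bar I(\lambda):=\{\varphi\in C^\infty(G,V):\varphi(gl\bar n)=l^{2\rho-\lambda}\sigma(l)^{-1}\varphi(g)\},
\]
and the Knapp--Stein operator (Fact \ref{fact:KS})
\[
 B(\lambda)\colon\bar I(\lambda)\to I(\lambda),\qquad (B(\lambda)\varphi)(g)=\int_N\varphi(gn)\,dn .
\]
We call $\lambda$ \emph{generic} if $\cM(\lambda)$ is an irreducible $(\fg,P)$-module and $B^{\pm1}$ are holomorphic at $\lambda$. By Facts \ref{fact:KS} and \ref{fact:Verma}, this excludes a countable union of hypersurfaces.

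Let $K$ be the maximal compact subgroup of $G$ given by a Cartan involution preserving $L$. Restriction to $K$ identifies all the $I(\lambda)$ and $\bar I(\lambda)$ with one Fr\'echet space $\cI$. A family of continuous maps $\cI\to W$ is \emph{holomorphic} if its value on each vector is holomorphic. It is \emph{meromorphic} if locally a non-zero holomorphic scalar multiple of it is holomorphic.

On $\Omega:=K\cap N\bar P$ write $k=n(k)l(k)\bar n(k)$. Choose a basis $\kappa_1,\dots,\kappa_m$ of $\fa^*$ such that each
\[
 \Delta_j(k):=l(k)^{-\kappa_j}
\]
is the restriction to $\Omega$ of a polynomial on $K$ that vanishes exactly on $K\setminus\Omega$. Squares of extremal matrix coefficients of finite-dimensional representations provide such a basis. We write $\lambda\ll0$ if the coordinates of $-\re\lambda$ in this basis are sufficiently large, depending on the data at hand.

For $\varphi\in\bar I(\lambda)$ one has $\varphi(n(k))=l(k)^{\lambda-2\rho}\sigma(l(k))\varphi(k)$. With Haar measures suitably normalized, it follows that
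\begin{equation}\label{eqn:compact}
 \int_NU(n)\varphi(n)\,dn=\int_\Omega U(n(k))\,l(k)^\lambda\sigma(l(k))\varphi(k)\,dk
\end{equation}
for a $\Hom(V,W)$-valued function $U$, whenever either side converges absolutely. The functions $n(k)$ and $\sigma(l(k))$ are semi-algebraic, since $M$ is a linear reductive group with compact center. By the \L ojasiewicz inequality \cite[\S2.6]{BCR},
\begin{equation}\label{eqn:Loj}
 \text{a continuous semi-algebraic function on $\Omega$ is $O(\Delta_1^{-c})$ for some $c$.}
\end{equation}
In particular, given $d$, every $\varphi\in\bar I(\lambda)$ is $O(|n|^{-d})$ on $N$ for $\lambda\ll0$. Here $|n|$ is a norm in exponential coordinates.

The group $P$ acts on $N\simeq P/L$ by $(n_0l)\cdot n=n_0lnl^{-1}$. A change of variables gives
\begin{equation}\label{eqn:change}
 \int_NU(n)(\pi(p)\varphi)(n)\,dn=p^\lambda\int_NU(p\cdot n)\sigma(p)\varphi(n)\,dn\qquad(p\in P).
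\end{equation}
This leads to the following definition. A \emph{covariant} of weight $\chi\in\fa_\C'^*$ is a polynomial map $u\colon N\to\Hom(V,W)$ such that
\begin{equation}\label{eqn:covariant}
 u(p\cdot n)=p^\chi\,\tau(p)\,u(n)\,\sigma(p)^{-1}\qquad(p\in P').
\end{equation}
We denote the space of these by $\cP_\chi(W)$.

\begin{theorem}\label{thm:cov}
{\rm(1)}\enspace Each $u\in\cP_\chi(W)$ determines a family $D_u(\lambda)\in\Diff(\lambda,W,\lambda+\chi)$. It is rational in $\lambda$ and regular wherever $\cM(\lambda)$ is irreducible. At such $\lambda$, the map $u\mapsto D_u(\lambda)$ is a linear bijection.
\par\noindent
{\rm(2)}\enspace For generic $\lambda\ll0$,
\[
 (D_u(\lambda)f)(g')=\int_Nu(n)\,(B(\lambda)^{-1}f)(g'n)\,dn .
\]
\end{theorem}

\begin{proof}
(1)\enspace The subspace $C_c^\infty(N,V)$ of $\bar I(\lambda)$ is stable under $\fg$ and $P$. The algebra $\fg$ acts on it by first-order differential operators whose coefficients are polynomial in $n$ and $\lambda$. By transposition, $\Pol(N)\otimes V^\vee$ is a $(\fg,P)$-module. By \eqref{eqn:change}, the constants form a $P$-submodule isomorphic to $(V\otimes\C_\lambda)^\vee$. So there is a $(\fg,P)$-homomorphism
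\[
 S(\lambda)\colon\cM(\lambda)\to\Pol(N)\otimes V^\vee
\]
that is the identity on $V^\vee$.

Both sides are graded by $A$-weights. Since $\bar\fn\simeq\fn^\vee$, corresponding pieces have the same finite dimension, and $S(\lambda)$ is polynomial in $\lambda$ on each piece. If $\cM(\lambda)$ is irreducible, then $S(\lambda)$ is injective, hence bijective. By \eqref{eqn:change}, the $P'$-invariants in $\Pol(N)\otimes V^\vee\otimes W\otimes\C_{\lambda+\chi}$ are the covariants of weight $\chi$. In view of \eqref{eqn:dual}, we may take $D_u(\lambda):=(S(\lambda)^{-1}\otimes\mathrm{id})u$.

(2)\enspace For $x\in U(\bar\fn)\otimes V^\vee$ of bounded order and $\lambda\ll0$, we claim that
\begin{equation}\label{eqn:SB}
 \langle x,B(\lambda)\varphi\rangle=\int_N\langle(S(\lambda)x)(n),\varphi(n)\rangle\,dn\qquad(\varphi\in\bar I(\lambda)).
\end{equation}
For $x\in V^\vee$ this is the definition of $B(\lambda)$. The general case follows by induction on the order, because $B(\lambda)$ commutes with $\fg$ and we may integrate by parts. To justify the latter, insert a cut-off function equal to $1$ for $|n|\le R$. Its commutator with an element of $\fg$ is supported in $|n|\geq R$ and is polynomially bounded, uniformly in $R$. So its contribution tends to zero by the decay of $\varphi$.

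Now take $x=D_u(\lambda)$ and $\varphi=\pi(g')^{-1}B(\lambda)^{-1}f$.
\end{proof}

For $\varphi\in C_c^\infty(N,V)$, analytic continuation extends \eqref{eqn:SB} to all $\lambda$ at which $B$ is holomorphic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The generating operator $T$}
\label{sec:T}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{relative invariant} of weight $\mu\in\fa'^*$ is a non-zero real polynomial $q\ge0$ on $N$ with $q(p\cdot n)=p^\mu q(n)$ for $p\in P'$. We set
\[
 \fb:=\text{the complex span of the weights of relative invariants}.
\]
This space does not depend on $V$ or $W$.

Fix $u\in\cP_\chi(W)$ and relative invariants $q_1,\dots,q_r$ with linearly independent weights $\mu_1,\dots,\mu_r$. We may take $r=\dim\fb$. Put $s\cdot\mu=\sum s_i\mu_i$. Then $uq^\ell$ is a covariant of weight $\chi+\ell\cdot\mu$, so we have a sequence of differential SBOs
\[
 D_{uq^\ell}(\lambda)\colon I(\lambda)\to J(W,\lambda+\chi+\ell\cdot\mu)\qquad(\ell\in\N^r).
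\]
For generic $\lambda\ll0$ and $t\in[0,\infty)^r$, we define
\begin{equation}\label{eqn:T}
 (Tf)(g',t):=\int_N\frac{u(n)\,(B(\lambda)^{-1}f)(g'n)}{\prod_{i=1}^r(1+t_iq_i(n))}\,dn .
\end{equation}

\begin{theorem}[generating operator]\label{thm:T}
{\rm(1)}\enspace The operator $T$ commutes with left translation by $G'$, and for $p\in P'$,
\[
 (Tf)(g'p,t)=p^{-\lambda-\chi}\tau(p)^{-1}(Tf)(g',p^{-\mu_1}t_1,\dots,p^{-\mu_r}t_r).
\]
Thus $Tf$ is a section of a vector bundle on $G'\times_{P'}[0,\infty)^r$.
\par\noindent
{\rm(2)}\enspace Let $d\in\N$. For generic $\lambda\ll0$, the function $Tf$ is of class $C^d$ in $t$ up to the boundary. Its Taylor polynomial at $t=0$ is
\[
 \sum_{|\ell|\le d}(-t)^\ell\,D_{uq^\ell}(\lambda)f .
\]
\end{theorem}

\begin{proof}
The denominator in \eqref{eqn:T} is at least $1$, so the integral converges. Statement (1) follows from \eqref{eqn:change} and \eqref{eqn:covariant}.

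The derivative $\partial_t^\ell\prod_i(1+t_iq_i)^{-1}$ is bounded by $\ell!\,q^\ell$ in absolute value, and equals $(-1)^{|\ell|}\ell!\,q^\ell$ at $t=0$. So (2) follows from dominated convergence and Theorem \ref{thm:cov}\,(2).
\end{proof}

\begin{example}\label{ex:RC}
Let $G'=SL(2,\R)$ be the diagonal of $G=G'\times G'$. Then $N=\R^2$, and $P'$ acts by simultaneous translations and dilations. For line bundles the covariants are the powers $(x_1-x_2)^\ell$, and the corresponding operators are the Rankin--Cohen brackets. They form two sequences, with $q=(x_1-x_2)^2$ and $u=1$ or $u=x_1-x_2$.

If $g'$ moves the base point to $z$, the cell $g'N$ has coordinates $x_j=1/(z-\zeta_j)$. At the weights $(1,1)$ the change of variables contributes the factor $1/((\zeta_1-z)(\zeta_2-z))$. Summing $(-t)^\ell(x_1-x_2)^\ell$ over both sequences gives
\[
 \frac1{(\zeta_1-z)(\zeta_2-z)}\cdot\frac1{1+t(x_1-x_2)},
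\]
which is the kernel \eqref{eqn:KP}. The operator $B$ is not visible in \cite{KP}: at these weights it is a product of Hilbert transforms, and acts by a scalar on the Hardy space.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Meromorphic families and the generating operator}
\label{sec:Mellin}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep $u$ and $q$ as above. For $s\in\C^r$ we consider
\begin{equation}\label{eqn:A}
 (\A_u(\lambda,s)f)(g'):=\int_Nu(n)\,q(n)^s\,(B(\lambda)^{-1}f)(g'n)\,dn .
\end{equation}

\begin{theorem}[from discrete to continuous]\label{thm:Mellin}
{\rm(1)}\enspace The integral \eqref{eqn:A} continues to a meromorphic family of SBOs
\[
 \A_u(\lambda,s)\colon I(\lambda)\to J(W,\lambda+\chi+s\cdot\mu),\qquad(\lambda,s)\in\fa_\C^*\times\C^r .
\]
{\rm(2)}\enspace There is $\varepsilon>0$ such that, for generic $\lambda\ll0$ and $-\varepsilon<\re s_i<0$,
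\begin{equation}\label{eqn:Mellin}
 \int_{(0,\infty)^r}(Tf)(\,\cdot\,,t)\prod_{i=1}^rt_i^{-s_i-1}dt_i
 =\prod_{i=1}^r\frac{-\pi}{\sin\pi s_i}\ \A_u(\lambda,s)f .
\end{equation}
{\rm(3)}\enspace For $\lambda$ outside a countable union of hypersurfaces and all $\ell\in\N^r$, the family is holomorphic at $(\lambda,\ell)$, and
\[
 \A_u(\lambda,\ell)=D_{uq^\ell}(\lambda).
\]
Hence the iterated residue of \eqref{eqn:Mellin} at $s=\ell$ is $(-1)^{r+|\ell|}D_{uq^\ell}(\lambda)f$.
\par\noindent
{\rm(4)}\enspace The family is determined by the differential operators in {\rm(3)}. More precisely, after rescaling the $q_i$ by positive constants, there is $\kappa\in\fa^*$ such that the maps
\[
 \Phi(\lambda,s):=\A_u(\lambda-|s|\kappa,s)\circ B(\lambda-|s|\kappa)\colon\cI\to W
\]
satisfy, for $\lambda\ll0$ and $\re s_i>0$,
\[
 \Phi(\lambda,s)=\sum_{j\in\N^r}\binom sj\sum_{\ell\le j}(-1)^{|j-\ell|}\binom j\ell\Phi(\lambda,\ell),
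\]
with convergence on each vector of $\cI$.
\end{theorem}

We first locate the poles. Put
\[
 Z(\lambda,s)\varphi:=\int_Nu(n)q(n)^s\varphi(n)\,dn\qquad(\varphi\in\bar I(\lambda)),
\]
so that $\A_u=Z\circ B^{-1}$.

\begin{lemma}\label{lem:poles}
The integral $Z(\lambda,s)$ converges absolutely for $\lambda\ll0$ and $s$ in a bounded subset of $\{\re s_i>-\varepsilon\}$, and it continues meromorphically. Near any point, its poles are cleared by a product of affine functions, none of which vanishes identically on a subspace $\{s=\ell\}$ with $\ell\in\N^r$.
\end{lemma}

\begin{proof}
By \eqref{eqn:Loj}, there is a positive integer $c$ for which
\[
 p_i(k):=q_i(n(k))\Delta_1(k)^c,\qquad\psi(k):=u(n(k))\sigma(l(k))\Delta_1(k)^c
\]
are bounded on $\Omega$. Put $\kappa:=c\kappa_1$. Define affine functions $z_j$ of $(\lambda,s)$ by
\[
 \sum_jz_j\kappa_j=-\lambda-(1+|s|)\kappa .
\]
By \eqref{eqn:compact},
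\begin{equation}\label{eqn:Z}
 Z(\lambda,s)\varphi=\int_\Omega\prod_ip_i(k)^{s_i}\prod_j\Delta_j(k)^{z_j}\,\psi(k)\varphi(k)\,dk .
\end{equation}
Apply Fact \ref{fact:powers} on the subset of $\Omega$ where all $p_i$ are positive; its complement is a null set. This gives the convergence and the continuation, with poles cleared by functions
\[
 \sum a_is_i+\sum b_jz_j+c_0,\qquad a_i,b_j\ge0,\quad c_0>0 .
\]
On $\{s=\ell\}$ the $z_j$ are affine coordinates. There such a function is non-constant if some $b_j\ne0$, and is a positive constant otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mellin}]
(1)\enspace The continuation follows from Lemma \ref{lem:poles} and Fact \ref{fact:KS}. By \eqref{eqn:change}, the map $Z(\lambda,s)$ is a $P'$-homomorphism into $W\otimes\C_{\lambda+\chi+s\cdot\mu}$ in the domain of convergence. This identity persists under analytic continuation.

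(2)\enspace For $q>0$ and $-1<\re s<0$,
\[
 \int_0^\infty\frac{t^{-s-1}}{1+tq}\,dt=\frac{-\pi}{\sin\pi s}\,q^s .
\]
We may assume $\varepsilon<1$. Fubini's theorem applies by the absolute convergence in Lemma \ref{lem:poles}.

(3)\enspace By Lemma \ref{lem:poles}, the family is holomorphic at $(\lambda,\ell)$ for $\lambda$ outside countably many hypersurfaces, and its restriction to $s=\ell$ is meromorphic in $\lambda$. For generic $\lambda\ll0$ this restriction is $D_{uq^\ell}(\lambda)$, by Theorem \ref{thm:cov}\,(2). So the two agree identically.

(4)\enspace Rescale the $q_i$ so that $0\le p_i\le1$. By \eqref{eqn:Z}, $\Phi(\lambda,s)\varphi$ is the integral of $p^s$ against a bounded function independent of $s$. For $\re s_i>0$ we have $\sum_j|\binom{s_i}j|<\infty$. Hence the series $p_i^{s_i}=\sum_j\binom{s_i}j(p_i-1)^j$ converges uniformly, and we integrate the product of these series term by term.

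By (3), each $\Phi(\lambda,\ell)$ is the differential operator $D_{uq^\ell}$ composed with $B$. So these operators determine $\A_u$ on an open set, hence everywhere.
\end{proof}

The discrete data therefore bound the multiplicities from below at all parameters.

\begin{corollary}\label{cor:mult}
For all $\lambda$ and $\nu$, and every $\chi\in\nu-\lambda+\fb$,
\[
 \dim\Hom_{G'}(I(\lambda),J(W,\nu))\ge\dim\cP_\chi(W).
\]
\end{corollary}

\begin{proof}
We use the limit argument of \cite{KS15}. Take $r=\dim\fb$, write $\nu=\lambda+\chi+s\cdot\mu$, and let $u_1,\dots,u_d\in\cP_\chi(W)$ be linearly independent. Testing \eqref{eqn:A} on $C_c^\infty(N,V)$ shows that the $\A_{u_j}$ are linearly independent at some point. So a $d\times d$ minor of their values is a non-zero meromorphic function.

Restrict to a general line through $(\lambda,s)$, with coordinate $t$, and clear the poles. Suppose the values at $t=0$ are linearly dependent. Then replace one of the families by a linear combination divided by $t$. This lowers the order of vanishing of the minor, so the process stops. It ends with $d$ linearly independent SBOs at $t=0$.
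\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sporadic operators and the generating operator}
\label{sec:sporadic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{family through} an SBO $D$ is a holomorphic family of SBOs
\[
 A(t)\colon I(\lambda(t))\to J(W,\nu(t)),\qquad A(0)=D,
\]
where $t$ runs over a disc and $\lambda(t)$, $\nu(t)$ are holomorphic. We call a differential SBO $D$ a \emph{residue} if there is a family through it with $\nu(t)-\lambda(t)$ non-constant, and \emph{sporadic} otherwise. In the first case $D=\operatorname{Res}_{t=0}t^{-1}A(t)$. If $D\ne0$, then $A(t)$ is non-local for all but countably many $t$, by the remark after \eqref{eqn:dual}.

We next define the twist. For $k\in\N$, let $w$ span the line $(\bigwedge^{\dim\fn}\fn)^{\otimes2k}$ in $(\bigwedge^{\dim\fn}\fg)^{\otimes2k}$. Let $F_k$ be the finite-dimensional $G$-module of the functions $v(g)=\langle\xi,gw\rangle$, where $\xi$ is a linear form. These functions satisfy $v(gp)=p^{4k\rho}v(g)$. So multiplication gives a $G$-homomorphism
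\[
 F_k\otimes I(\lambda+4k\rho)\to I(\lambda).
\]
It is onto, because the elements of $F_k$ have no common zero. For $D\in\Diff(\lambda,W,\nu)$, we define its \emph{prolongation}
\[
 D^{(k)}\in\Diff(\lambda+4k\rho,\,F_k^\vee\otimes W,\,\nu)\quad\text{by}\quad
 \langle v,D^{(k)}f\rangle:=D(vf).
\]
Thus $D^{(k)}$ determines $D$. In fact $F_k$ contains a function equal to $1$ on $\bar N$, so in the flat coordinates of $G/P$ the operator $D$ is one component of $D^{(k)}$.

\begin{theorem}\label{thm:main}
Suppose $\fb\ne0$. Let $D\in\Diff(\lambda,W,\nu)$, where $\lambda$, $\nu$ and $W$ are arbitrary.
\par\noindent
{\rm(1)}\enspace If $\cM(\lambda)$ is irreducible, then $D$ is a residue.
\par\noindent
{\rm(2)}\enspace In all cases, $D^{(k)}$ is a residue for every sufficiently large $k$.
\par\noindent
Moreover:
\par\noindent
{\rm(3)}\enspace The assumption $\fb\ne0$ holds if $P'$ is a minimal parabolic subgroup of $G'$ and $G'$ has a non-compact orbit on $G/P$.
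\end{theorem}

One can always arrange that $P'$ is minimal. Indeed, $J(W,\nu)$ is a subspace of the representation induced from the restriction of $W\otimes\C_\nu$ to a minimal parabolic subgroup of $G'$ inside $P'$.

The parameters of the families in Theorem \ref{thm:Mellin} cannot be enlarged.

\begin{theorem}\label{thm:converse}
Let $\lambda$ be generic and $0\ne D\in\Diff(\lambda,W,\nu)$. Every family through $D$ satisfies
\[
 \nu(t)-\lambda(t)\in\nu-\lambda+\fb .
\]
In particular, $D$ is sporadic if and only if $\fb=0$.
\end{theorem}

\begin{proof}[Proof of (1) and (2) in Theorem \ref{thm:main}]
(1)\enspace Write $\lambda_0$ for the given parameter. By Theorem \ref{thm:cov}, $D=D_u(\lambda_0)$ for a covariant $u$ of weight $\chi=\nu-\lambda_0$, and $D_u$ is regular at $\lambda_0$. Choose one relative invariant $q$ of weight $\mu\ne0$, and form $\A_u(\lambda,s)$ with $r=1$.

By Lemma \ref{lem:poles} and Fact \ref{fact:KS}, there is a holomorphic function $h$ near $(\lambda_0,0)$ such that $H:=h\A_u$ is holomorphic and $h(\,\cdot\,,0)\not\equiv0$. Each $H(\lambda,s)$ is an SBO. By Theorem \ref{thm:Mellin}\,(3) and continuity,
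\[
 H(\lambda,0)=h(\lambda,0)D_u(\lambda).
\]
Choose a line $\lambda(t)$ with $\lambda(0)=\lambda_0$ on which $h(\lambda(t),0)=ct^d+O(t^{d+1})$, where $c\ne0$. Then
\[
 h(\lambda(t),t^{d+1})=ct^d+O(t^{d+1}),\qquad
 H(\lambda(t),t^{d+1})=ct^dD+O(t^{d+1}).
\]
Their quotient $A(t)=\A_u(\lambda(t),t^{d+1})$ is therefore holomorphic at $0$, with $A(0)=D$. Finally, $\nu(t)-\lambda(t)=\chi+t^{d+1}\mu$ is not constant.

(2)\enspace By Fact \ref{fact:Verma}, $\cM(\lambda+4k\rho)$ is irreducible for large $k$. Part (1) holds for every representation of $P'$, and $\fb$ does not depend on that representation. So (1) applies to $D^{(k)}$, with $W$ replaced by $F_k^\vee\otimes W$.
\end{proof}

The remaining proofs rest on a description of $\fb$ by stabilizers. Let $\mathbf H$ be the largest split torus quotient of $\mathbf P'$, so that the characters of $\mathbf H$ span $\fa'^*$. For $n\in\mathbf N$, let $\mathbf H_n$ be the image in $\mathbf H$ of the stabilizer of $n$. There are only countably many algebraic subgroups of $\mathbf H$, and each occurs as $\mathbf H_n$ on a constructible set. Hence $\mathbf H_n$ equals a fixed subgroup $\mathbf H_0$ on a non-empty Zariski open set.

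\begin{lemma}\label{lem:b}
The space $\fb$ is the annihilator of the Lie algebra of $\mathbf H_0$. Equivalently, $\chi\in\fb$ if and only if $\chi$ vanishes on the isotropy algebra $\fp'_n$ for all $n$ in a non-empty Zariski open subset of $N$.
\end{lemma}

\begin{proof}
The weight of a relative invariant $q$ vanishes on $\fp'_n$ wherever $q(n)\ne0$.

Conversely, the annihilator is spanned by the characters $\mu$ of $\mathbf H$ that are trivial on $\mathbf H_0$. Fix one, and let $\mathbf P'$ act on $\mathbf N\times\C^\times$, through $\mu$ on the second factor. For general $n$, the points $(n,c)$ with distinct $c$ lie in distinct orbits. By Rosenlicht's theorem \cite{Ro}, rational invariants separate general orbits. So some rational invariant depends on $c$. In its Laurent expansion at $c=0$, a coefficient of $c^j$ with $j\ne0$ is non-zero. This coefficient is a rational function on $\mathbf N$ of weight $-j\mu$.

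Write it as $q'/q''$ with coprime polynomials. By unique factorization, $q'$ and $q''$ transform by characters of $\mathbf P'$. Then $|q'|^2$ and $|q''|^2$ are relative invariants whose weights differ by $-2j\mu$. Thus $\mu\in\fb$.
\end{proof}

\begin{proof}[Proof of (3) in Theorem \ref{thm:main}]
Suppose that $P'$ is minimal and $\fb=0$. We show that all orbits are compact. There is a Cartan involution of $G$ preserving $G'$, and it takes $P$ to a conjugate of $\bar P$. So we may consider the orbits on $X:=G/\bar P$, which contains $N$ as a dense open set.

By Lemma \ref{lem:b}, $\mathbf H_0=\mathbf H$. So the stabilizer in $\mathbf P'$ of a general $n\in N$ contains a maximal split torus of $\mathbf P'$. The Lie algebra of this torus is $N'$-conjugate to $\fa'$. Hence $N'\cdot X^{A'}$ contains a dense open subset of $X$, where $X^{A'}$ is the set of fixed points of $A'$.

The set $X^{A'}$ is a finite union of compact connected submanifolds, and along each of them the $\fa'$-weights of $T_zX$ are constant. Let $Z$ be the union of the components on which every weight is zero or a root of $\fn'$. For any other component $Z_1$, the map $N'\times Z_1\to X$ is nowhere submersive, so its image is a null set by Sard's theorem. Therefore $N'Z$ is dense in $X$.

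For $z\in Z$, the map $\bar\fn'\to T_zX$ preserves weights, so it is zero. Thus $A'\bar N'$ fixes $z$. If $K'$ is a maximal compact subgroup of $G'$, the Iwasawa decomposition gives $G'z=K'z$. The compact set $K'Z=G'Z$ is dense, hence equal to $X$. So every orbit is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Put $\chi(t)=\nu(t)-\lambda(t)$. For small $t$, define a $\Hom(V,W)$-valued distribution $u(t)$ on $N$ by
\[
 \varphi\mapsto A(t)B(\lambda(t))\varphi\qquad(\varphi\in C_c^\infty(N,V)).
\]
It is holomorphic in $t$. By \eqref{eqn:change}, it satisfies \eqref{eqn:covariant} with weight $\chi(t)$. By \eqref{eqn:SB}, $u(0)=S(\lambda)D$, which is a non-zero polynomial.

For $Y\in\fp'$, let $\xi_Y$ be the corresponding polynomial vector field on $N$, and let $\varrho(Y)$ be the action of $Y$ on $\Hom(V,W)$. Differentiating \eqref{eqn:covariant} gives
\[
 \xi_Yu(t)=(\chi(t)(Y)+\varrho(Y))u(t).
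\]
Now let $Y\colon N\to\fp'$ be a polynomial map with $Y(n)\in\fp'_n$ for all $n$. Write $Y(n)=\sum c_i(n)Y_i$ in a basis of $\fp'$. Then $\sum c_i\xi_{Y_i}=0$, so
\[
 \bigl(\chi(t)(Y(n))+\varrho(Y(n))\bigr)u(t)=0 .
\]
By Cramer's rule, $u(t)$ is annihilated by
\[
 \delta(t,n):=\det\bigl(\chi(t)(Y(n))+\varrho(Y(n))\bigr).
\]

Suppose $\delta\not\equiv0$, and write $\delta=t^j\tilde\delta$ with $\tilde\delta(0,\cdot\,)\not\equiv0$. Then $\tilde\delta(t,\cdot\,)u(t)=0$ for $t\ne0$, hence also for $t=0$. This is impossible, since at $t=0$ both factors are non-zero polynomials. So $\delta\equiv0$.

For each $n$, the number $-\chi(t)(Y(n))$ is therefore an eigenvalue of $\varrho(Y(n))$, and so it does not depend on $t$. The values of such maps $Y$ span $\fp'_n$ for $n$ in a non-empty Zariski open set. By Lemma \ref{lem:b}, $\chi(t)-\chi(0)\in\fb$.

The last assertion follows from this and Theorem \ref{thm:main}\,(1).
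\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec:ex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Rankin--Cohen brackets in higher rank}
Let $G'$ be the connected conformal group of a simple Euclidean Jordan algebra $\mathcal J$ of rank $r$, embedded diagonally in $G=G'\times G'$. Let $G/P$ be the product of two copies of the Shilov boundary, and let $P'$ be minimal. For $r>1$ this pair of groups has infinite multiplicities; see \cite[Fact 2.2]{K23}.

Here $N=\mathcal J\times\mathcal J$. The squares of the $r$ principal minors of $x_1-x_2$ are relative invariants with independent weights, so $\fb=\fa_\C'^*$. For line bundles, the monomials in these minors are covariants indexed by partitions of length at most $r$. They correspond to the vector-valued Rankin--Cohen brackets \cite{PZ}, with the targets embedded in minimal principal series. Theorem \ref{thm:Mellin} interpolates these brackets by non-local operators depending on $r$ further complex parameters.

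\subsection{Sporadic operators in conformal geometry}
Let $(G,G')=(SO_0(n+1,1),SO_0(n,1))$, and let $W$ be irreducible. Then $N=\R^n$, and $q=x_n^2$ is a relative invariant. The covariants are the products of $x_n^\ell$ with elements of $\Hom_{SO(n-1)}(V,W)$.

If $W$ does not occur in $V$, there are no covariants, so differential SBOs can exist only where $\cM(\lambda)$ is reducible. They do exist, and for $n=3$ they are classified and shown to be sporadic in \cite{PV}. By Theorem \ref{thm:main}\,(2), their prolongations of high order are nevertheless residues.

\subsection{A case with $\fb=0$}
Let $G'=SL(3,\R)$ be the diagonal of $G=G'\times G'$, with $G/P=\R\mathbb P^2\times\R\mathbb P^2$ and $G'/P'=\R\mathbb P^2$. Then $P'$ is transitive on $\{x_1\ne x_2\}\subset N=\R^2\times\R^2$, and the complement has codimension two. So $\fb=0$.

The covariants $(x_1-x_2)^{\otimes\ell}$ give projectively invariant bidifferential operators of every order. For generic $\lambda$ they are all sporadic, by Theorem \ref{thm:converse}. As operators into sections over the full flag variety of $G'$, they are all residues, by Theorem \ref{thm:main}.

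%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Knapp--Stein operators, Verma modules and complex powers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{fact}[{\cite{VW}, \cite[Chap.\ 10]{Wa}}]\label{fact:KS}
The integral defining $B(\lambda)$ converges absolutely for $\lambda\ll0$. It continues to a meromorphic family of continuous operators on $\cI$ that intertwine $\bar I(\lambda)$ with $I(\lambda)$. Its compositions with the opposite standard intertwining operator are a non-zero meromorphic scalar. In particular, $B(\lambda)^{-1}$ is meromorphic.
\end{fact}

\begin{fact}[{\cite[\S9.12]{Hu}}]\label{fact:Verma}
Let $\rho_{\fg}$ be the half-sum of a system of positive roots of $\fg_\C$ containing those of $\fn_\C$. Suppose that $\langle\xi-\lambda+\rho_{\fg},\beta^\vee\rangle$ is not a positive integer, for every highest weight $\xi$ of $V^\vee$ and every root $\beta$ of $\fn_\C$. Then $\cM(\lambda)$ is an irreducible $(\fg,P)$-module.
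\end{fact}

The hypothesis excludes countably many hyperplanes. Since $\langle\rho,\beta^\vee\rangle>0$, it holds at $\lambda+4k\rho$ for any $\lambda$ and all large $k$.

\begin{fact}[{\cite{At,BG}}]\label{fact:powers}
Let $\Omega_0$ be an open semi-algebraic subset of $K$. Let $\psi,g_1,\dots,g_d$ be bounded continuous semi-algebraic functions on $\Omega_0$, with $g_i>0$. There is $\varepsilon>0$ such that $\psi\prod g_i^{z_i}$ is integrable on $\Omega_0$ whenever all $\re z_i>-\varepsilon$. Extended by zero, it continues to a meromorphic family of distributions on $K$ for $z\in\C^d$. Near each point, its poles are cleared by a finite product of functions $\sum a_iz_i+c$ with $a_i\ge0$ and $c>0$.
\end{fact}

The cited papers treat analytic functions. The semi-algebraic case reduces to theirs in the usual way, by resolving the Zariski closure of the graph of $(\psi,g_1,\dots,g_d)$. The graph is relatively compact, and on the resolution these functions become analytic.

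\end{document}
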